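\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[Discrete bispectral operators of second order]
{The classification of discrete bispectral operators of second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

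\begin{abstract}
We classify the regular difference operators $a_nT+b_n+c_nT^{-1}$ on $\Z$ having an eigenfunction that satisfies a differential equation, of any order, in the spectral parameter. Gr\"unbaum and Yakimov conjectured that the known families contain all of them. We show that one infinite family is missing. It consists of Darboux transforms of a recurrence for Bessel functions, and its simplest member has a dual operator of order four. The remaining bispectral operators arise by gluing two half-lines, and we describe these as well.
\end{abstract}
\maketitle

\section{Introduction}

A function of two variables is bispectral if it is an eigenfunction of an operator in each variable, with an eigenvalue depending only on the other. Duistermaat and Gr\"unbaum \cite{DG} found all Schr\"odinger operators with such an eigenfunction. Besides the Airy and Bessel operators their list has two infinite families, both produced by rational Darboux transformations. Wilson \cite{W} classified the bispectral commutative algebras of rank one. Bakalov, Horozov and Yakimov \cite{BHY} isolated a general mechanism by which Darboux transformations preserve bispectrality.

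This paper concerns the discrete--continuous counterpart of \cite{DG}, also known as the extended Bochner--Krall problem \cite{H}. Let $T$ be the shift $(Tf)(n)=f(n+1)$. The operator $L=a_nT+b_n+c_nT^{-1}$ is \emph{regular} if $a_nc_n\ne0$ for all $n\in\Z$. It is \emph{bispectral} if
\begin{equation}\label{bisp}
L\Psi(n,z)=z\Psi(n,z),\qquad B(z,\partial_z)\Psi(n,z)=\theta(n)\Psi(n,z),\qquad n\in\Z,
\end{equation}
for a function $\Psi\not\equiv0$ and a differential operator $B$ of positive order, both holomorphic for $z$ in some disc.

Gr\"unbaum and Haine \cite{GH} treated $B$ of order two and obtained biinfinite versions of the classical recurrences. Operators with $B$ of higher order were constructed by Darboux transformations from Laguerre operators by Gr\"unbaum, Haine and Horozov \cite{GHH}, and in rank one by Haine and Iliev \cite{HI,HI2}. Gr\"unbaum and Yakimov \cite[Theorem 1.1]{GY} did the same for Jacobi operators with integer parameters. They conjectured that the operators of \cite{GH,GHH,HI2,GY} are the only regular bispectral ones. Algebras of dual operators in the Laguerre and Jacobi cases were later studied by Iliev \cite{I1,I2}.

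The closest classification result is the recent solution by Castillo and Shapiro \cite{CS} of Krall's problem \cite{K}, in which $n$ runs over a half-line and $\Psi(n,z)$ is a polynomial of degree $n$. They prove that for large $n$ a sequence of orthogonal polynomial eigenfunctions is classical, or is a rational Darboux transform of a Laguerre or Jacobi sequence. The solutions of \eqref{bisp} are in general not polynomials.

Our aim is to solve the biinfinite problem, with no assumption on the order of $B$ or on the form of $\Psi$. The answer disproves the conjecture of \cite{GY} and shows exactly how to repair it. We now describe it.

Call two operators \emph{equivalent} if they are related by conjugation with a nowhere vanishing function, a translation of $n$, and a change $L\mapsto sL+c$ with $s\neq0$. Bispectrality is preserved by equivalence, so we take
\[
L=T+b_n+u_nT^{-1},\qquad u_n\ne0 .
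\]
Let $\R=\C(x)[T,T^{-1}]$, where $Th(x)=h(x+1)T$. A \emph{rational operator} is an element $\cL=T+b(x)+u(x)T^{-1}$ of $\R$ with $u\ne0$. It can be restricted to any coset $\epsilon+\Z$ on which $b$ and $u$ have no poles, and we regard the result as an operator on $\Z$. The following five kinds of rational operators will be called \emph{classical}. The last two columns define polynomials attached to them.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{l|c|c|c|c}
 & b(x) & u(x) & \sigma(z) & \la(x)\\ \hline
\text{Hermite} & 0 & x & -1 & x\\
\text{Laguerre} & 2x+1 & x^2-\alpha^2/4 & -z & x\\
\text{Jacobi} & -\dfrac{pq}{x(x+1)} & \dfrac{(x^2-p^2)(x^2-q^2)}{x^2(4x^2-1)} & z^2-1 & x(x+1)\\
\text{Bessel} & -\dfrac{p}{x(x+1)} & \dfrac{p^2-x^2}{x^2(4x^2-1)} & z^2 & x(x+1)\\
\text{cylinder} & -\dfrac{1}{x(x+1)} & \dfrac{1}{x^2(4x^2-1)} & z^2 & x(x+1)
\end{array}
\]
The usual Jacobi parameters are $\alpha=p+q$ and $\beta=p-q$. For $\alpha=\beta=\hf$ we get the \emph{free} operator $T+\frac14T^{-1}$. The Bessel operator belongs to the Bessel polynomials. The cylinder operator is a limit of it, and gives the well-known recurrence in the index for the Bessel functions $I_{2x+1}$.

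\begin{definition}\label{standard}
A rational operator $\cL$ is \emph{standard} if, after a shift of $x$,
\[
\cL P=P\cL_0,\qquad P=1+P_1(x)T^{-1}+\dots+P_r(x)T^{-r},
\]
where $P$ is a right divisor of $\chi(\cL_0)$ in $\R$, and $(\cL_0,\chi)$ is one of these pairs:
\begin{itemize}
\item[(S0)] a classical operator, $\chi=1$;
\item[(S1)] a Laguerre operator with $\alpha\in\Z$, $\chi=z^{|\alpha|}$;
\item[(S2)] a Jacobi operator, $\chi=(z-1)^k(z+1)^l$, where $k=|\alpha|$ if $\alpha\in\Z$ and $k=0$ otherwise, and $l$ is defined in the same way from $\beta$;
\item[(S3)] the free operator, $\chi=(z^2-1)^k$ with any $k$;
\item[(S4)] the cylinder operator, $\chi=z^k$ with any $k$.
\end{itemize}
\end{definition}

The possible $P$ are given explicitly by their kernels in Sect.~2.2. The families (S0)--(S3) correspond to those of \cite{GH}, \cite{GHH}, \cite{GY} and \cite{HI2}, in this order; see Remark~\ref{compare}. The family (S4) is new.

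Two gluing constructions complete the list. Call $\cL$ \emph{symmetric} if $b(-1-x)=b(x)$ and $u(-x)=u(x)$. Suppose that a symmetric $\cL$ has no poles on $\Lambda=\Z$ or on $\Lambda=\hf+\Z$. Its \emph{twist} with parameter $t\in\C$ is its restriction to $\Lambda$, with the central coefficients replaced by
\begin{align}
&b_0=b(0)+t,\quad b_{-1}=b(0)-t,\quad u_0=u(0)-t^2 &&\text{if }\Lambda=\Z,\label{tw1}\\
&u_{\pm1/2}=u(\hf)\pm t &&\text{if }\Lambda=\hf+\Z.\label{tw2}
\end{align}
A twist may be regular when the restriction is not, as for the Legendre operator ($p=q=0$) on $\Z$.

A \emph{Bochner--Krall sequence} is a sequence of monic polynomials $Y_j(z)$, $j\ge0$, that are eigenfunctions of one differential operator of positive order and satisfy
\[
zY_j=Y_{j+1}+\beta_jY_j+\upsilon_jY_{j-1},\qquad Y_{-1}=0,\qquad \upsilon_j\ne0\ \ (j\geq1).
\]
These are the sequences classified in \cite{CS}. We call $L$ a \emph{folding} of such a sequence if $L\Psi=z\Psi$ has a solution $\Psi(n,z)=C_nY_{j(n)}(z)$ with all $C_n\ne0$, where $j(n)$ is one of the functions $|n|-1$, $|n|$, $|n+\hf|-\hf$. The coefficients of foldings are listed in Remark~\ref{fold}.

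Finally, $L$ satisfies the \emph{ad-condition} if $(\ad L)^{m+1}\theta=0$ for some $m$ and some nonconstant function $\theta$. Our main result is the following.

\begin{theorem}\label{main}
A regular operator is bispectral if and only if it is equivalent to

1) the restriction of a standard operator to a coset of $\Z$, or

2) a twist of a symmetric standard operator, or

3) a folding of a Bochner--Krall sequence.

\noindent
It satisfies the ad-condition if and only if it is equivalent to an operator from 1) or 2).
\end{theorem}

Outside a finite set, the operators in 2) and 3) are symmetric under a reflection of the lattice. The failure of the conjecture does not depend on such special cases. Sect.~6.2 gives a two-parameter family of counterexamples from (S4), which can be checked by hand.

The proof follows the broad plan of \cite{DG}: the ad-condition makes the coefficients rational, and Darboux transformations then simplify the operator until it is classical. In our setting the ad-condition produces a $2\times2$ first order system in $z$ (Sect.~4). Its compatibility with $L$ is expressed by the Laguerre--Freud equations, in the form used by Magnus \cite{Ma}. The key step is to compute the determinant of this system for large $x$, up to a bounded term (Sect.~5.1). The estimate forces every pole beyond the classical ones to be reducible in the sense of Moser \cite{Mo}, and the reducing transformation is a rational Darboux step (Sect.~5.2). The same equations control the finitely many coefficients that may differ from their rational values (Sect.~6.1). The bispectrality of standard operators is proved in Sect.~3, by the method of \cite{BHY} and the involution of \cite{GY}. The results of \cite{CS} are not used in the proofs.

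Throughout, $h^\pm(x)=h(x\pm1)$, $\Delta h=h^+-h$, and $(a)_k$ is the rising factorial. A prime denotes the derivative in $z$. The space of polynomials in $\la$ of degree less than $k$ is $\C[\la]_{<k}$. Subscripts, as in $b_n$, refer to operators on a lattice, and arguments, as in $b(x)$, to rational functions.

\section{Classical operators}

We first record the Darboux maps between classical operators, and then describe the kernels that enter Definition~\ref{standard}. A direct computation shows that every classical operator satisfies
\begin{equation}\label{ad2}
(\ad\cL_0)^2\la=2\sigma(\cL_0),\qquad\text{hence}\qquad(\ad\cL_0)^3\la=0 .
\end{equation}

\subsection{Darboux maps between classical operators}
Elements of $\R$ act on germs of sequences at $+\infty$. The \emph{order} of an operator is the difference of the extreme powers of $T$ in it, and equals the dimension of its kernel. Division with remainder shows that $P$ right-divides $D$ if and only if $\Ker P\subset\Ker D$, and that sums and intersections of kernels are kernels. In particular, an operator $\cL$ with $\cL P=P\cL_0$ exists if and only if $\cL_0$ preserves $\Ker P$.

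A germ $\phi$ is \emph{hypergeometric} if $\phi^+/\phi$ is a nonzero rational function. One-dimensional kernels are spanned by such germs. Every finite-dimensional subspace of $\phi\,\C(x)$ is the kernel of an operator, given by a Casoratian.

If $g,\gamma\in\C(x)$ and $z_0\in\C$ satisfy
\begin{equation}\label{ric}
g+\gamma=z_0-b,\qquad \gamma g^-=u,
\end{equation}
then $\cL-z_0=(1-\gamma T^{-1})(T-g)$. The corresponding \emph{Darboux step} leads to
\begin{equation}\label{step}
\widetilde\cL=z_0+(T-g)(1-\gamma T^{-1}),\qquad \tilde b=z_0-g-\gamma^+,\qquad\tilde u=g\gamma .
\end{equation}
Three classical operators have the following solutions of \eqref{ric}:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{l|c|c|c}
 & z_0 & g & \gamma\\ \hline
\text{Laguerre} & 0 & -(x+1+\alpha/2) & -(x-\alpha/2)\\
\text{Jacobi} & 1 & \dfrac{(x+1+p)(x+1+q)}{(x+1)(2x+1)} & \dfrac{(x-p)(x-q)}{x(2x+1)}\\
\text{cylinder} & 0 & \dfrac1{(x+1)(2x+1)} & \dfrac1{x(2x+1)}
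\end{array}
\]
In each case $\widetilde\cL$ is classical of the same kind, with $x$ replaced by $x+\hf$. In the first two cases $\alpha$ increases by one, and in the second $\beta$ is unchanged.

The changes $\alpha\mapsto-\alpha$ and $(p,q)\mapsto(-p,-q)$ preserve the Laguerre and Jacobi operators. They give a second solution $g_*$, whose step decreases $\alpha$ by one. We call the steps defined by $g$ and $g_*$ \emph{contiguous}.

Replacing $q$ by $-q$ exchanges $\alpha$ with $\beta$ and turns a Jacobi operator into a conjugate of its negative. So each statement about $z_0=1$ and $\alpha$ has a counterpart for $z_0=-1$ and $\beta$, which we use without further comment.

\subsection{Description of $\Ker\chi(\cL_0)$}
For the free operator, $\Ker(\cL_0\mp1)^k=(\pm\hf)^x\,\C[x]_{<2k}$. For the three operators above, let $\phi^+=g\phi$ and put
\[
N=\phi^{-1}(\cL_0-z_0)\phi=g(T-1)+\gamma(T^{-1}-1).
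\]
In the Laguerre and Jacobi cases define $R$, up to a constant factor, by $R^+/R=g_*/g$. Then $1$ and $R$ lie in $\Ker N$, and they are independent unless $\alpha=0$.

\begin{lemma}\label{kernels}
\emph{(i)} For the cylinder operator, $\Ker N^k=\C[\la]_{<2k}$.

\emph{(ii)} For a Laguerre or Jacobi operator with $\alpha\in\Z_{>0}$ we have $R=1/\pi$, where $\pi$ is a polynomial in $\la$ of degree $\alpha$. Moreover
\[
\Ker N^\alpha=\pi^{-1}\C[\la]_{<2\alpha},\qquad
\Ker N^{\alpha+1}=\Ker N^\alpha\oplus\C\la^\alpha\oplus\C H,
\]
where $N^\alpha\la^\alpha$ is a constant, and $\Delta H$ is rational while $H$ is not.

\emph{(iii)} Suppose that for a Laguerre or Jacobi operator $\Ker N$ contains a hypergeometric germ proportional neither to $1$ nor to $R$. Then $\alpha\in\Z\setminus\{0\}$, or the operator is Jacobi with $\alpha,\beta\in\hf+\Z$.
\end{lemma}

\begin{proof}
The operator $N$ preserves $\C[\la]$. This is clear in the Laguerre case. In the other two $\gamma(x)=g(-1-x)$, so for $f\in\C[\la]$ we have $Nf=G(x)+G(-1-x)$ with $G=g\Delta f$. Now $\Delta f$ is divisible by $x+1$, and the simple poles at $x=-\hf$ cancel. The leading term of $N\la^j$ is
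\[
-j(j+\alpha)\la^{j-1},\qquad 2j(j+\alpha)\la^{j-1},\qquad 2j(j-1)\la^{j-2}
\]
in the three cases. Since $N^k$ has order $2k$, this proves (i).

In the Laguerre and Jacobi cases one checks, with $\dot\la=d\la/dx$, that
\begin{equation}\label{sa}
Nf=\frac R{\dot\la}\,(1-T^{-1})\Big(\frac{\dot\la g}{R}\,\Delta f\Big).
\end{equation}
Note that $\dot\la g$ has degree one in $x$, and that the difference of a rational function never has degree $-1$.

(ii) We can take $\pi=(x+1-\alpha/2)_\alpha$ and $\pi=(x+1-p)_\alpha(x+1-q)_\alpha$ respectively. The latter is invariant under $x\mapsto-1-x$. The operator $\pi N\pi^{-1}$ is $N$ with $g_*$ in place of $g$, so $\alpha$ is replaced by $-\alpha$. Hence $N^\alpha$ kills both $\C[\la]_{<\alpha}$ and $\pi^{-1}\C[\la]_{<\alpha}$. Their sum is $\pi^{-1}\C[\la]_{<2\alpha}$, and it has the right dimension.

The leading terms also show that $N^\alpha\la^\alpha$ is a nonzero constant, and that $N^{\alpha-1}(\la^{\alpha-1}/\pi)$ is a nonzero multiple of $R$. Let $NH=\la^{\alpha-1}/\pi$. By \eqref{sa}, $\dot\la g\pi\Delta H$ is a polynomial in $x$ of the same degree as $\la^\alpha$. So $\Delta H$ is rational of degree $-1$, and $H$ is not rational.

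(iii) Let $f^+=hf$ with $h\in\C(x)$ and $h\neq1$. If $\alpha=0$, then \eqref{sa} shows that $\Delta f$ is rational of degree $-1$. But then $f=\Delta f/(h-1)$ is rational, which is impossible.

If $\alpha\neq0$, then $f=c_1+c_2R$ with $c_1c_2\ne0$, and $c_2R(g_*/g-h)=c_1(h-1)$. So $R$ is rational, and the zeros and poles of $g_*/g$ match modulo $\Z$. In the Laguerre case this gives $\alpha\in\Z$. In the Jacobi case it gives $p+q\in\Z$ or $2p,2q\in\Z$.
\end{proof}

Thus in Definition~\ref{standard} the kernel of $P$ may be any $\cL_0$-invariant subspace of the explicit space $\Ker\chi(\cL_0)$.

\section{Darboux transformations from classical operators}

The first part of this section proves the ad-condition for standard operators. The second shows that Darboux transformations at the zeros of $\sigma$ lead to nothing else. The third treats twists.

\subsection{The ad-condition for standard operators}

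\begin{proposition}\label{suff}
Every standard operator satisfies $(\ad\cL)^{m+1}\theta=0$ in $\R$ for some $m$ and some nonconstant polynomial $\theta(x)$.
\end{proposition}

\begin{proof}
Case (S0) is \eqref{ad2}. In case (S3) we take $\la=x$ in this proof; then $(\ad\cL_0)^2\la=0$.

Let $\F$ be the algebra of elements of the skew field $\C(x)((T^{-1}))$ that are killed by a power of $\ad\cL_0$. It contains $\la$ and $\chi(\cL_0)^{-1}$. Write $\chi(\cL_0)=P^*P$. As in \cite{BHY}, it suffices to find nonzero $\mu,\nu\in\C[\la]$ with $\mu P\in\F$ and $P^*\nu\in\F$. Indeed, for $\theta=\nu\la\mu$ we then have
\[
P^{-1}\theta P=\chi(\cL_0)^{-1}(P^*\nu)\,\la\,(\mu P)\in\F ,
\]
and $\cL=P\cL_0P^{-1}$.

In cases (S1) and (S3), $\F$ contains $\C[x]$, $\cL_0-b=T+uT^{-1}$ and $[\cL_0,x]=T-uT^{-1}$. So it contains $T$ and $uT^{-1}$, and it is enough to clear denominators.

In cases (S2) and (S4) we use the involution of \cite{GY}. Conjugate everything by $\phi$, so that $\cL_0$ becomes $z_0+N$. Adjoin $T^{1/2}$ to $\R$, and let $I$ be the automorphism $x\mapsto-1-x$, $T^{1/2}\mapsto T^{-1/2}$. It fixes $N$.

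\emph{Every $I$-invariant element of $\R$ lies both in the left and in the right $\C(\la)$-span of $\F$.} For $j>0$, an invariant operator involving only $T^{-j},\dots,T^j$ is determined, modulo shorter ones, by its coefficient of $T^j$. The invariant elements $N^j$ and $[\la,N^j]$ of $\F$ have such coefficients in the ratio $-j(2x+1+j)$. This ratio lies neither in $\C(\la(x))$ nor in $\C(\la(x+j))$, and $\C(x)$ has degree two over each of these fields. The claim follows by induction on $j$, since the invariant functions form $\C(\la)$.

\emph{The left ideal $\R P$ is $I$-stable.} It is the intersection of the annihilators of the generalized eigenspaces of $\cL_0$ in $\Ker P$. By Lemma~\ref{kernels}, after division by the $\phi$ belonging to its eigenvalue, each of these consists of rational functions of $\la$. Its annihilator is therefore stable under the automorphism that sends $x$ to $-1-x$ and exchanges the two off-diagonal terms of $\cL_0$. This description of $I$ does not depend on the conjugation chosen.

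It follows that $I(T^{r/2}P)$ is a rational function times $T^{r/2}P$. By Hilbert's Theorem~90, some $\bar P=h(x)T^{r/2}P$ with $h\neq0$ is invariant. Replacing $P$ by $\bar P$ only conjugates $\cL$ and shifts $x$. If $r$ is even, then $\bar P$ and its cofactor in $\chi(\cL_0)$ are invariant elements of $\R$, and we are done.

If $r$ is odd, write $N=\D^*\D$ with $\D=(2x+1)^{-1}(T^{1/2}-T^{-1/2})$. Both factors are invariant. By Sect.~2.1, $N_1=\D\D^*$ is conjugate by a function to an unshifted classical operator minus $z_0$, so $(\ad N_1)^3\la=0$. The invariant element $\bar P\D^*$ of $\R$ right-divides a nonzero polynomial in $N_1$, and it conjugates $N_1$ to $\bar PN\bar P^{-1}$. The argument above now applies to the pair $(N_1,\bar P\D^*)$.
\end{proof}

\subsection{Transformations at the zeros of $\sigma$}

\begin{proposition}\label{complete}
Let $\cL_0$ be a classical operator that is not of Bessel type. Suppose that $\cL P=P\cL_0$, where $P=1+\dots+P_rT^{-r}$ right-divides a power of $\sigma(\cL_0)$. Then $\cL$ is standard.
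\end{proposition}

\begin{proof}
For the Hermite and cylinder operators this holds by definition. In the other cases choose $(\cL_0,P)$ with $r$ minimal, allowing changes of the parameters of $\cL_0$ and shifts of $x$. A Jacobi operator with $\alpha,\beta\in\hf+\Z$ is reached from the free operator by contiguous steps, and then $\cL$ belongs to (S3). So we exclude this case.

Let $W\ne0$ be the generalized eigenspace of $\cL_0$ in $\Ker P$ for a zero $z_0$ of $\sigma$, and conjugate by $\phi$. The space $W$ contains neither $1$ nor $R$. Otherwise $P$ would factor through a contiguous step, contrary to minimality. So $W\cap\Ker N$, which is a nonzero kernel, is spanned by one hypergeometric germ $f_0$. By Lemma~\ref{kernels}(iii), $\alpha\in\Z\setminus\{0\}$, and we may assume $\alpha>0$.

It remains to show that $W\subset\Ker N^\alpha$. If not, some $f\in W$ satisfies $N^\alpha f=f_0$. Since $f_0$ is not constant, Lemma~\ref{kernels}(ii) gives $f=cH+f_1$ with $c\ne0$ and $f_1$ rational. As $\Delta H$ is rational,
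\[
0=Pf=c\,P(1)\,H+\text{a rational function}.
\]
Since $H$ is not rational, $P(1)=0$. Then $1\in W$, a contradiction.
\end{proof}

\subsection{Twists and restrictions}
Given an operator $L$ on a lattice, let $M$ be the vector space with basis $e_n$ indexed by the lattice. Difference operators act on $M$ on the right, by $e_n\cdot h_nT^j=h_ne_{n+j}$. We let $z$ act as $L$:
\begin{equation}\label{module}
ze_n=e_{n+1}+b_ne_n+u_ne_{n-1}.
\end{equation}
If $L$ is regular, $M$ is a free $\C[z]$-module with basis $e_n,e_{n-1}$, for any $n$.

\begin{proposition}\label{twist}
Every regular twist of a symmetric standard operator satisfies the ad-condition.
\end{proposition}

\begin{proof}
The automorphism $x\mapsto-1-x$, $T\mapsto uT^{-1}$ of $\R$ fixes $\cL$. Replacing the polynomial of Proposition~\ref{suff} by $\theta(x)\theta(-1-x)$, we may assume $\theta(-1-x)=\theta(x)$. The twist with $t=0$, regular or not, is the restriction of $\cL$ and satisfies the ad-condition with this $\theta$. We show that the given twist is conjugate to it by a map commuting with $\theta$.

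For $x\in\Lambda$ with $x\geq0$, let $\mathbf e_x$ be the column $(e_x,\,C_xe_{-1-x})^{\mathsf T}$. Here $C_x=1$ at the first such point, and $C_x=u(x)C_{x-1}\neq0$ afterwards. For $x\ge1$ we have
\[
z\mathbf e_x=\mathbf e_{x+1}+b(x)\mathbf e_x+u(x)\mathbf e_{x-1}.
\]
Multiplying all $\mathbf e_x$ by one matrix from $GL_2(\C)$ preserves these relations and commutes with $\theta$.

If $\Lambda=\Z$, the remaining relation is
\[
z\mathbf e_0=\mathbf e_1+\begin{pmatrix}b(0)+t&u(0)-t^2\\1&b(0)-t\end{pmatrix}\mathbf e_0 .
\]
These matrices are nonscalar, and their trace and determinant do not depend on $t$. So they are all conjugate.

If $\Lambda=\hf+\Z$, the remaining relations are
\begin{align*}
ze_{-1/2}&=b(-\hf)e_{-1/2}+(1,\,u_{-1/2})\,\mathbf e_{1/2},\\
z\mathbf e_{1/2}&=\mathbf e_{3/2}+b(\hf)\mathbf e_{1/2}+(u_{1/2},\,1)^{\mathsf T}e_{-1/2}.
\end{align*}
The row and the column are nonzero, and their product $2u(\hf)$ does not depend on $t$. All such pairs form one $GL_2(\C)$-orbit.
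\end{proof}

\begin{remark}\label{compare}
The papers \cite{GHH,GY,HI2} work with regular operators on $\Z$ instead of elements of $\R$. The two languages agree. Let $\cL P=P\cL_0$ with $\cL$ regular on $\epsilon+\Z$. Assume that $\cL_0$ has no poles there, as is automatic if $2\epsilon\notin\Z$.

Comparing lowest terms gives $u(x)P_r(x-1)=P_r(x)u^0(x-r)$, where $u^0$ is the coefficient of $T^{-1}$ in $\cL_0$. Summing orders of vanishing over the coset shows that $u^0$ has no zeros on it. Then $P_r$ has no zeros or poles on it either. If $P$ had poles on the coset, its top polar part would be an intertwining matrix with finitely many nonzero rows. The row before the first nonzero one shows that this is impossible. So $\cL_0$ and $P$ restrict to regular operators.

Cancelling factors $\cL_0-z_0$ from $P$, we can also assume that $\Ker P$ has one Jordan block for each eigenvalue. For (S2), with $x=n+\varepsilon+(\alpha+\beta)/2$ and $2x\notin\Z$, we obtain the sets $\D^{(k,l)}_{\alpha,\beta;\varepsilon}$ of \cite[Theorem 1.1]{GY}.
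\end{remark}

\section{The ad-condition and a first order system}

We first show that a bispectral operator which is not a folding satisfies the ad-condition. We then turn the ad-condition into a first order system in $z$ and write down its compatibility equations.

\subsection{Foldings}

\begin{proposition}\label{dich}
A regular bispectral operator satisfies the ad-condition or is a translate of a folding.
\end{proposition}

\begin{proof}
Let $B$ in \eqref{bisp} have order $m$. Suppose first that $\Psi(0,z)$ and $\Psi(1,z)$ are linearly independent over $\C(z)$. Then the map $e_n\mapsto\Psi(n,z)$ is injective on $M$. Hence $\theta$ is not constant, and no nonzero difference operator kills $\Psi$. Since $((\ad L)^{m+1}\theta)\Psi=\pm((\ad z)^{m+1}B)\Psi=0$, the ad-condition holds.

Otherwise, divide $\Psi$ by a function of $z$ and conjugate $B$ accordingly, so that $\Psi(0)$ and $\Psi(1)$ become coprime polynomials. Then all $\Psi(n)$ are polynomials, and consecutive ones are coprime. Let $d_n\ge-\infty$ be their degrees. If $d_{n\mp1}\le d_n$, the recurrence gives $d_{n\pm1}=d_n+1$. So the minimal degree is attained at one point $n_-=n_+$, or at two points $n_-$ and $n_+=n_-+1$. The degrees in each of the sequences
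\begin{equation}\label{tails}
\Psi(n_++j),\qquad\Psi(n_--j),\qquad j\ge0,
\end{equation}
increase strictly, and from $j=1$ on they increase by one.

By Cramer's rule $B$ has rational coefficients. It has eigenpolynomials of all large degrees, so $Bz^s=\vartheta(s)z^s+{}$lower powers, for a polynomial $\vartheta$. This polynomial is not constant, because $B-\vartheta$ would then have an infinite-dimensional kernel. For large $d$ we have $\vartheta(d)\ne\vartheta(d_1)$ whenever $0\le d_1<d$. Hence an eigenpolynomial of large degree is unique up to a factor, and the two sequences \eqref{tails} have proportional terms in all large degrees.

In both sequences each term is, up to a nonzero factor, the remainder in the division of the next two terms. Descending, we find that they stay proportional until one reaches the minimal degree. So $\Psi(n_++j)$ and $\Psi(n_--j)$ are proportional for all $j\geq0$.

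If $n_+\ne n_-$, coprimality makes $\Psi(n_\pm)$ constant. If $n_+=n_-$ and $\Psi(n_+)=0$, it makes $\Psi(n_+\pm1)$ constant. In the remaining case the recurrence shows that $\Psi(n_++1)$ is proportional to $(z-b_{n_+})\Psi(n_+)$, so $\Psi(n_+)$ is constant. These are the three kinds of folding.
\end{proof}

\begin{remark}\label{fold}
Substitution in the recurrence gives the coefficients of the three foldings:
\begin{itemize}
\item $b_{\pm(j+1)}=\beta_j$ for $j\ge0$ and $u_{j+1}=u_{-j}=\upsilon_j$ for $j\ge1$, with $b_0,u_0,u_1$ free;
\item $b_{\pm j}=\beta_j$ for $j\ge0$ and $u_j=u_{1-j}=\upsilon_j$ for $j\ge2$, with $u_0+u_1=\upsilon_1$;
\item $b_j=b_{-1-j}=\beta_j$ and $u_{\pm j}=\upsilon_j$ for $j\ge1$, with $u_0=(\beta_0-b_0)(\beta_0-b_{-1})$.
\end{itemize}
\end{remark}

\subsection{A connection on $M$}
Put $M_z=\C(z)\otimes_{\C[z]}M$, a two-dimensional space over $\C(z)$. Let $\mathcal K=\C(x)\otimes_\C\C(z)$ be the ring of rational functions whose denominator is a polynomial in $x$ times a polynomial in $z$.

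\begin{proposition}\label{conn}
Let $L$ be regular, let $\theta$ be nonconstant, and let $m$ be minimal with $(\ad L)^{m+1}\theta=0$.

\emph{(i)} The function $\theta$ is a polynomial of degree $d$ with $1\le d\le m$. There is a rational operator $\cL$ with $b_n=b(n)$ and $u_n=u(n)$ for large $|n|$.

\emph{(ii)} The space $M_z$ is a vector space over a field $F$ of degree at most two over $\C(z)$. It carries a connection $\nabla$, that is, an additive map with $\nabla(he)=h\nabla e+h'e$ for $h\in F$. There is an operator $B\in F[\partial_z]$ of order $m$ with $B(\nabla)e_n=\theta(n)e_n$ for all $n$.

\emph{(iii)} In the bases $e_n,e_{n-1}$, the matrices of $\nabla$ and of each element of $F$ have entries of bounded degree in $z$. For large $|n|$ these entries are the values at $x=n$ of elements of $\mathcal K$.

\emph{(iv)} The operator $L$ is bispectral.
\end{proposition}

\begin{proof}
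(i) We use a wave operator, as in \cite{W,HI}. The equation $LS=ST$ has a formal solution $S=1+s_1(n)T^{-1}+s_2(n)T^{-2}+\cdots$, found by successive summations. It gives $b_n=-\Delta s_1$ and $u_n=-\Delta s_2-b_ns_1$. Write $S^{-1}\theta S=\sum_{k\ge0}\theta_k(n)T^{-k}$, where $\theta_0=\theta$. The ad-condition says that $\Delta^{m+1}\theta_k=0$, so all $\theta_k$ are polynomials of degree at most $m$. Moreover
\begin{equation}\label{sk}
\big(\theta(n)-\theta(n-k)\big)s_k(n)=\sum_{j=1}^ks_{k-j}(n)\,\theta_j(n-k+j).
\end{equation}
Thus $s_1$ and $s_2$ agree with rational functions outside a finite set.

(ii) Let $\A$ be the algebra generated by $L$ and $\theta$. For $D\in\A$ we have $S^{-1}DS=\sum d_k(n)T^{-k}$ with polynomials $d_k$ of bounded degree. The rule
\[
\widehat D=\sum z^{-k}d_k(z\partial_z)
\]
is an anti-isomorphism of $\A$ onto a subalgebra $\widehat\A$ of $\C((z^{-1}))[\partial_z]$. Here $\widehat L=z$, and $\widehat\theta$ has order $m$. The algebra $\widehat\A$ acts faithfully on $M$ on the left.

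Let $\mathcal Z\subset\widehat\A$ be the subalgebra of operators of order zero. It is a commutative domain acting on $M$ by $\C[z]$-linear maps. So $F=\C(z)\mathcal Z$ is a field over which $M_z$ is a vector space, and $[F:\C(z)]\le2$.

Repeated commutators with $z$ show that the leading coefficient of every element of $\widehat\A$ lies in $\mathcal Z$. They also give an element $G=f\partial_z+f_0$ of $\widehat\A$ with $f\neq0$. Its action extends to $M_z$ by the Leibniz rule, and we put $\nabla=f^{-1}G$. If $\widehat D$ has order $k$ and leading coefficient $h$, then $f^k\widehat D-hG^k\in\widehat\A$ has lower order. By induction, $\widehat\theta$ is a polynomial of degree $m$ in $\nabla$ with coefficients in $F$.

(iii) The map $\nabla$ and the elements of $F$ act on $e_n$ as elements of $\A$, followed by division by a polynomial in $z$. Use (i) and \eqref{module}.

(iv) By the existence theorem for linear differential equations, there is a nonzero $F$-linear map from $M_z$ to the meromorphic functions on a small disc that takes $\nabla$ to $\partial_z$. The images $\Psi(n,z)$ of the $e_n$ satisfy \eqref{bisp} on a smaller disc.
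\end{proof}

\subsection{The Laguerre--Freud equations}
The change from the basis $e_n,e_{n-1}$ to $e_{n+1},e_n$ has a determinant independent of $z$. So the trace of the matrix of $\nabla$ does not depend on $n$. Subtracting a rational function of $z$ from $\nabla$, and changing $B$ accordingly, we make this trace zero. Then \eqref{module} gives
\begin{equation}\label{A}
\nabla\begin{pmatrix}e_n\\e_{n-1}\end{pmatrix}=A_n\begin{pmatrix}e_n\\e_{n-1}\end{pmatrix},\qquad
A_n=\begin{pmatrix}\Om_n&-u_n\Th_n\\ \Th_{n-1}&-\Om_n\end{pmatrix},
\end{equation}
where, with $\tau=1$,
\begin{align}
\Om_n+\Om_{n+1}&=(z-b_n)\Th_n,\label{LF1}\\
(z-b_n)(\Om_{n+1}-\Om_n)&=\tau+u_{n+1}\Th_{n+1}-u_n\Th_{n-1}.\label{LF2}
\end{align}
The matrices of an element of $F$ of trace zero have the same form and satisfy the same equations with $\tau=0$. Multiplying \eqref{LF2} by $\Th_n$ gives
\begin{equation}\label{Q}
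Q_{n+1}-Q_n=\tau\Th_n,\qquad\text{where}\quad Q_n=-\det A_n=\Om_n^2-u_n\Th_n\Th_{n-1}.
\end{equation}

Given a nonzero solution of \eqref{LF1}--\eqref{LF2} of bounded degree in $z$, expand it at $z=\infty$:
\[
\Om_n=\omega_nz^{j+1}+\omega_n^*z^j+\cdots,\qquad\Th_n=\kappa_nz^j+\kappa_n^*z^{j-1}+\cdots,
\]
with the least $j$ that works for all $n$.

\begin{lemma}\label{top}
We have $\kappa_n=\omega_n+\omega_{n+1}$. The sequence $\omega_n$ is a nonzero constant, except when $\tau=1$ and $j=-2$, in which case $\Delta\omega=1$. Moreover
\begin{equation}\label{bn}
2\omega_nb_n=\kappa_n^*-2\omega_{n+1}^*+c,\qquad 2\omega_{n+1}b_n=\kappa^*_n-2\omega_n^*-c,
\end{equation}
where $c=\tau$ if $j=-1$ and $c=0$ otherwise.
\end{lemma}

\begin{proof}
The first claims come from the highest powers of $z$ in \eqref{LF1} and \eqref{LF2}. For \eqref{bn}, eliminate $\Om_n$ or $\Om_{n+1}$ from \eqref{LF2} by means of \eqref{LF1}, and take the coefficient of $z^{j+1}$.
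\end{proof}

\section{Reduction to classical operators}

In this section $L$ is as in Proposition~\ref{conn}, and we study only its rational operator $\cL$. We find the behavior of $Q$ for large $x$, deduce that $\cL$ is standard, and prove a symmetry property needed in Sect.~6.

By Proposition~\ref{conn}(iii), all matrix identities of Sect.~4 remain true with $n$ replaced by the variable $x$. In other words, the space
\[
V=\C(x,z)\psi\oplus\C(x,z)T^{-1}\psi,\qquad\cL\psi=z\psi,
\]
carries an action of $F$ and a connection $\nabla$, both commuting with $T$, and $B(\nabla)\psi=\theta(x)\psi$. The matrix $A$ of $\nabla$ is given by \eqref{A} with $\Th,\Om\in\mathcal K$. The operator $1+T$ preserves degrees in $x$, and so it is injective on rational functions. Hence \eqref{LF1} and \eqref{LF2} give $\Th\ne0$.

Let $\K$ be the field of Puiseux series in $1/x$ over an algebraic closure $\bar F$ of $F$. The symbols $O$ and $\asymp$ compare degrees in $x$. For $h\in\K$ we have $h'=O(h)$ and $\Delta h=O(h/x)$. For elements of $\mathcal K$, a bound in $x$ passes to every Laurent coefficient in $z$.

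\subsection{The determinant for large $x$}

\begin{definition}
A solution $\Th,\Om\in\mathcal K$ of \eqref{LF1}--\eqref{LF2} with $\tau=1$ is a \emph{normal pair} for $\cL$ if
\begin{equation}\label{normal}
Q=\frac{\ell(x)}{\sigma(z)}+O(1),\qquad b=O(x^\delta),\qquad u=O(x^{2\delta})
\end{equation}
for some $\delta\in\{0,1\}$, some nonzero $\sigma\in\C(z)$, and some monic polynomial $\ell$ of degree $2-\delta$.
\end{definition}

\begin{proposition}\label{wkb}
The operator $\cL$ has a normal pair. If $F=\C(z)$, the pair defined by $\nabla$ is normal.
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct a splitting $\K\otimes V=\K\psi_1\oplus\K\psi_2$ with
\begin{equation}\label{split}
\psi=\psi_1+\psi_2,\qquad T\psi_i=\rho_i\psi_i,\qquad\nabla\psi_i=y_i\psi_i .
\end{equation}
In any such splitting $\rho_1\ne\rho_2$, and $\rho_i'/\rho_i=\Delta y_i$ because $T$ commutes with $\nabla$. Also
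\begin{equation}\label{AU}
A^+\begin{pmatrix}\rho_1&\rho_2\\1&1\end{pmatrix}=\begin{pmatrix}\rho_1y_1^+&\rho_2y_2^+\\y_1&y_2\end{pmatrix}.
\end{equation}
Since $A$ has trace zero, this gives
\begin{equation}\label{trace}
y_1+y_2=-\frac{(\rho_1-\rho_2)'}{\rho_1-\rho_2}=O(1),\qquad\Th=\frac{y_1-y_2}{\rho_1-\rho_2}.
\end{equation}
We will arrange in addition that
\begin{equation}\label{v}
v:=\hf(y_1-y_2)=\eta\xi+O(1/\xi),\qquad0\ne\eta\in\bar F,
\end{equation}
where $\xi\in x^{d/m}\,\C[[1/x]]$ has degree $d/m$.

Suppose that $F=\C(z)$, and write $B=\sum B_j\partial_z^j$. The Riccati equation
\[
\sum_jB_j(\partial_z+y)^j\,1=\xi^m
\]
has a formal solution $y(\xi)=\eta\xi+\eta_0+\eta_1\xi^{-1}+\cdots$ over $\bar F$. Here $B_m\eta^m=1$, and each further coefficient is found by dividing by $mB_m\eta^{m-1}$. Substituting for $\xi$ the $m$ roots of $\xi^m=\theta(x)$ gives $m$ elements of $\K$. They define $m$ differential modules of rank one. These are pairwise nonisomorphic, because the differences of the $y(\xi)$ are unbounded, while logarithmic derivatives are $O(1)$. By a Vandermonde determinant, their direct sum is $\K[\partial_z]/\K[\partial_z](B-\theta)$.

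Since $\Th\ne0$, the element $\psi$ generates $\K\otimes V$ as a differential module. So $\K\otimes V$ is a quotient of that direct sum, and is therefore the sum of two of its summands. The shift $T$ preserves each of them, because $y_i^+-y_i=O(1)$. This gives \eqref{split}. By \eqref{trace} the two roots are opposite. Thus $y_1=y(\xi)$ and $y_2=y(-\xi)$, and \eqref{v} follows.

Suppose that $F\neq\C(z)$. Then $V=F(x)\psi$, so $T\psi=\rho\psi$ and $\nabla\psi=y\psi$ with $\rho,y\in F(x)$. The two embeddings of $F$ into $\bar F$ over $\C(z)$ give \eqref{split}. The equation $B(\nabla)\psi=\theta\psi$ forces $y^m\asymp\theta$. The degree of $y$ is an integer and $1\le d\le m$, so $d=m$ and $y=\eta x+\eta_0+O(1/x)$. Subtract $\eta_0\in F$ from $\nabla$, and then subtract an element of $\C(z)$ to make the trace zero again. Now $y_1$ and $y_2$ have the same constant term, and by \eqref{trace} opposite leading terms. So \eqref{v} holds with $\xi=x$.

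\emph{Step 2.} Put $\rho=\rho_1/\rho_2$. Then $(\rho-1)'/\rho=2\Delta v\asymp\xi/x$. Since $(\rho-1)'=O(\rho-1)$, we obtain
\begin{equation}\label{rho}
\frac{\rho_i}{\rho_1-\rho_2}=O(x/\xi),\qquad i=1,2.
\end{equation}
Write $y_1=e+v$ and $y_2=e-v$, so that $e=O(1)$. Determinants in \eqref{AU} give
\[
Q^+=vv^+-ee^+-\frac{\rho_1+\rho_2}{\rho_1-\rho_2}\,(e\Delta v-v\Delta e).
\]
The last bracket is $O(\xi/x)$. By \eqref{v} and \eqref{rho},
\[
Q=\eta^2\xi\xi^-+O(1).
\]
As $Q$ is rational, its degree $2d/m$ is $1$ or $2$. Call it $2-\delta$. Then $Q$ has the form required in \eqref{normal}.

It follows that $\Th=\Delta Q\asymp\xi^2/x$. So $\rho_1-\rho_2\asymp x/\xi$ by \eqref{trace}, and $\rho_i=O(x^2/\xi^2)=O(x^\delta)$ by \eqref{rho}. Subtracting the two equations $\rho_i+b+u/\rho_i^-=z$ gives $u\asymp\rho_1\rho_2$. Hence $u=O(x^{2\delta})$, and either equation gives $b=O(x^\delta)$.
\end{proof}

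\subsection{Removing poles}
For any normal pair, \eqref{Q} and \eqref{LF1} give
\begin{equation}\label{Theta}
\Th=\frac{\Delta\ell}{\sigma}+O(x^{-2}),\qquad\Om=O(x).
\end{equation}
By Lemma~\ref{top}, applied on a generic coset, the leading coefficient of $\Th$ at $z=\infty$ is a nonzero polynomial in $x$. So it cannot be $O(x^{-2})$, and
\begin{equation}\label{inf}
\Th\ \text{ and }\ \Delta\ell/\sigma\ \text{ have the same leading term at } z=\infty .
\end{equation}

Put $E=(z-b)(z-b^-)-4u$. Equation \eqref{LF1} and the definition of $Q$ imply
\begin{equation}\label{E}
E\,\Th\Th^-=4Q+(\Om+\Om^+)(\Om+\Om^-)-4\Om^2=4Q+O(\Om^2/x^2).
\end{equation}
Therefore
\begin{equation}\label{Es}
E=(4x)^\delta\sigma+O(x^{\delta-1}).
\end{equation}
In particular $\sigma$ is a polynomial. It is monic of degree two if $\delta=0$, and has degree at most one if $\delta=1$.

\begin{lemma}\label{reduce}
Suppose that in a normal pair $\Th$ has a pole at $z_0\in\C$ whose order $r$ exceeds the order of vanishing of $\sigma$ at $z_0$. Then $\sigma(z_0)=0$. Moreover, there is a Darboux step \eqref{step} at $z_0$, with $g/\gamma=1+O(1/x)$, such that $\widetilde\cL$ has a normal pair with the same $\sigma$. The pole of $\widetilde\Th$ at $z_0$ has order less than $r$, and the orders of the other finite poles do not increase.
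\end{lemma}

\begin{proof}
Let $\zeta=z-z_0$. By \eqref{LF1}, at each finite point the pole order of $\Om$ is at most that of $\Th$. Write
\[
\Th=\zeta^{-r}(\Th_{[0]}+\Th_{[1]}\zeta+\cdots),\qquad\Om=\zeta^{-r}(\Om_{[0]}+\Om_{[1]}\zeta+\cdots),
\]
and $Q=\zeta^{-2r}(Q_{[0]}+Q_{[1]}\zeta+\cdots)$. By \eqref{Q}, $Q_{[k]}$ is independent of $x$ for $k<r$.

By \eqref{Theta}, $\Th_{[0]}=O(x^{-2})$. By \eqref{LF1}, $\Om_{[0]}=O(x^\delta\Th_{[0]})$. So the constant $Q_{[0]}$ is $O(x^{2\delta-4})$, and it vanishes. This says that $\Om_{[0]}^2=u\Th_{[0]}\Th_{[0]}^-\neq0$. Consequently
\[
g=\Om_{[0]}^+/\Th_{[0]},\qquad\gamma=\Om_{[0]}/\Th_{[0]}
\]
solve \eqref{ric}. Both are $O(x^\delta)$, and $g/\gamma=1+O(1/x)$. The coefficient of $\zeta^{-2r}$ in the first equality of \eqref{E} gives $E(z_0)=O(\gamma^2/x^2)=O(x^{2\delta-2})$. By \eqref{Es}, $\sigma(z_0)=0$. Hence $r\ge2$, and $Q_{[1]}$ is constant.

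Put $X=\Om-\gamma\Th$ and $X^*=\Om-g^-\Th^-$. Their poles at $z_0$ have order less than $r$. We have
\begin{equation}\label{X}
2X=\zeta\Th-\Delta\Om+(g-\gamma)\Th=\zeta\Th+O(1),
\end{equation}
and $X^*=X+O(1)$. So both are $O(x^{1-\delta})$. Using $u=\gamma g^-$ we find
\[
Q_{[1]}=\Om_{[0]}\big(2\Om_{[1]}-\gamma\Th_{[1]}-g^-\Th_{[1]}^-\big).
\]
The bracket is a Laurent coefficient of $X+X^*$, so $Q_{[1]}=O(1/x)$. Thus $Q_{[1]}=0$, and the pole of $Q$ has order at most $2r-2$.

Let $\tilde\psi=(T-g)\psi$. Then $\widetilde\cL\tilde\psi=z\tilde\psi$ and $\zeta\psi=\tilde\psi-\gamma T^{-1}\tilde\psi$. The basis $\psi,T^{-1}\tilde\psi$ differs from $\psi,T^{-1}\psi$ by a matrix independent of $z$. In it the matrix of $\nabla$ is
\[
\begin{pmatrix}X&\gamma\Th\\Z&-X\end{pmatrix},\qquad Q=X^2+\gamma\Th Z .
\]
Since $\gamma\Th$ has a pole of order exactly $r$, the pole of $Z$ has order at most $r-2$. In the basis $\zeta\psi,T^{-1}\tilde\psi$, the connection $\nabla-1/(2\zeta)$ has the matrix
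\[
\begin{pmatrix}X+1/(2\zeta)&\zeta\gamma\Th\\Z/\zeta&-X-1/(2\zeta)\end{pmatrix}.
\]
Its pole at $z_0$ has order at most $r-1$, and the other pole orders are unchanged. Passing to the basis $\tilde\psi,T^{-1}\tilde\psi$ is again a change independent of $z$, and yields a pair $\widetilde\Th,\widetilde\Om$ for $\widetilde\cL$. By \eqref{X},
\[
\widetilde Q=Q+\frac X\zeta+\frac1{4\zeta^2}=\frac{\ell+\hf\Delta\ell}{\sigma}+O(1).
\]
The bounds on $\tilde b$ and $\tilde u$ follow from \eqref{step}. So the new pair is normal.
\end{proof}

\begin{proposition}\label{std}
A rational operator with a normal pair is standard after a change $b\mapsto sb+c$, $u\mapsto s^2u$ with $s\ne0$.
\end{proposition}

\begin{proof}
Finitely many applications of Lemma~\ref{reduce} lead to an operator $\cL_0$ for which $\sigma\Th$ is a polynomial in $z$. By \eqref{inf}, $\Th=\Delta\ell/\sigma$. Hence $Q-\ell/\sigma$ is independent of $x$. For the moment let $b,u$ denote the coefficients of $\cL_0$.

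Let $\delta=0$. Shift $x$ and $z$ so that $\ell=x^2$ and $\sigma=z^2-a$. By \eqref{LF1}, $\sigma\Om=xz+h(x)$ with $h+h^+=-(2x+1)b$. The function
\[
\sigma^2Q-\ell\sigma=2xhz+h^2+ax^2-(4x^2-1)u
\]
is independent of $x$. So for some constants $c_1,c_2$ we have $h=c_1/x$ and
\[
b=-\frac{c_1}{x(x+1)},\qquad u=\frac{ax^4+c_2x^2+c_1^2}{x^2(4x^2-1)}.
\]
After rescaling, this is a Jacobi operator if $a\ne0$, a Bessel operator if $a=0\ne c_2$, and the cylinder operator if $a=c_2=0$.

Let $\delta=1$ and $\sigma=\sigma_1z+\sigma_0$. Now $\sigma\Om=z/2+h(x)$ with $h+h^+=-b$, and $(z/2+h)^2-u-x\sigma$ is independent of $x$. So $h-\sigma_1x$ and $h^2-u-\sigma_0x$ are constants. After an affine change and a shift of $x$, this is a Laguerre operator if $\sigma_1\ne0$, and the Hermite operator if $\sigma_1=0$.

In every case $\sigma$ becomes the polynomial in the table of Sect.~1. The product $P$ of the factors $1-\gamma T^{-1}$ from the steps satisfies $\cL P=P\cL_0$ and right-divides a power of $\sigma(\cL_0)$. Proposition~\ref{complete} finishes the proof unless $\cL_0$ is of Bessel type.

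In that case no step was made. Indeed, by \eqref{step} the result of a step with $g/\gamma\to1$ satisfies $(z_0-b)^2\asymp u$. For a Bessel operator $z_0=0$, $b^2=O(x^{-4})$ and $u\asymp x^{-2}$.
\end{proof}

\subsection{A symmetry}

\begin{lemma}\label{sym}
Let $F=\C(z)$ and $\delta=0$, and shift $x$ so that $\ell=x^2$. Then $\cL$ is symmetric, and
\[
\Th(-1-x)=-\Th(x),\qquad\Om(-x)=-\Om(x).
\]
\end{lemma}

\begin{proof}
By \eqref{inf} and \eqref{LF1}, the leading terms of $\Th$ and $\Om$ at $z=\infty$ are $(2x+1)z^{-2}$ and $xz^{-1}$. By \eqref{A}, $\psi$ is killed by
\[
\partial_z^2-\frac{\Th'}{\Th}\partial_z-Q-\Om'+\Om\frac{\Th'}\Th .
\]
This operator right-divides $B-\theta(x)$, and its exponents at $z=\infty$ are $x$ and $-1-x$. So the leading coefficient of $(B-\theta(x))z^s$ at $z=\infty$ vanishes for $s=x$ and for $s=-1-x$.

Write $Bz^s=\vartheta(s)z^{s+k}+\cdots$ with $0\neq\vartheta\in\C[s]$. If $k\ne0$, that coefficient is $\vartheta(s)$ or $-\theta(x)$, and neither vanishes at $s=x$. So $k=0$ and $\vartheta(x)=\theta(x)=\vartheta(-1-x)$. Thus $\theta(-1-x)=\theta(x)$.

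Since $\xi^m=\theta$ and $\xi\asymp x$, we get $\xi(-1-x)=-\xi(x)$. So the substitution $x\mapsto-1-x$ exchanges $y_1$ and $y_2$. By \eqref{trace} it fixes
\[
\frac{\Th'}{\Th}=y_1+y_2+\frac{(y_1-y_2)'}{y_1-y_2}.
\]
Hence $\Th(-1-x)/\Th(x)$ is independent of $z$, and the leading terms show that it equals $-1$. By \eqref{Q}, the odd function $Q(x)-Q(-x)$ is independent of $x$, so it is zero.

Now put $\check b=b(-1-x)$, $\check u=u(-x)$ and $\check\Om=-\Om(-x)$. They satisfy \eqref{LF1} and $\check\Om^2-\check u\Th\Th^-=Q$ with the same $\Th$ and $Q$. So $\check\Om^2-\Om^2$ has degree at most $-4$ in $z$, and $\check\Om-\Om$ has degree at most $-3$. Then \eqref{LF1} gives first $\check b=b$ and next $\check\Om=\Om$. Finally $\check u=u$.
\end{proof}

\section{The classification}

It remains to compare $L$ with $\cL$ at the finitely many points where they might differ. We do this first, and then work out the simplest operators of the new family.

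\subsection{Proof of the main result}
The regular operators in 1) and 2) of Theorem~\ref{main} satisfy the ad-condition by Propositions~\ref{suff} and~\ref{twist}. They are bispectral by Proposition~\ref{conn}(iv). Foldings are bispectral by definition. In view of Proposition~\ref{dich}, we have only to prove that a regular $L$ satisfying the ad-condition falls under 1) or 2).

By Propositions~\ref{wkb} and~\ref{std} we may assume that $\cL$ is standard. Choose a nonzero solution $\Th_n,\Om_n$ of \eqref{LF1}--\eqref{LF2} as follows. If $F\ne\C(z)$, take the one given by a nonzero element of $F$ of trace zero. If $F=\C(z)$, take the one given by $\nabla$.

By Lemma~\ref{top} and \eqref{inf}, $\omega$ and $\kappa$ are nonzero constants unless $F=\C(z)$ and $\delta=0$. In that case shift $x$ as in Lemma~\ref{sym}, so that $\omega=x$ and $\kappa=2x+1$. From now on we index all sequences by the corresponding coset $\Lambda=\epsilon+\Z$.

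Say that a rational function \emph{agrees} at $x\in\Lambda$ if it has no pole there and its value is the term of the corresponding sequence. The polynomials $\omega$ and $\kappa$ agree everywhere. Let $\mathcal P(x)$ be the statement that $u,\Om,\Th,\Th^-$ agree at $x$. It holds for large $|x|$. The equations \eqref{LF1}, \eqref{LF2} and \eqref{bn} hold both for the sequences and for the rational functions, and they give two rules.

(a) Assume $\mathcal P(x+1)$ and $\omega(x)\ne0$. By \eqref{bn}, $b$ agrees at $x$. By \eqref{LF1} and \eqref{LF2}, so do $\Om$ and $u\Th^-$. If also $\kappa(x-1)\ne0$, the leading coefficient in $z$ shows that $u$ agrees at $x$. Since $u_x\ne0$, we then get $\mathcal P(x)$.

(b) Assume $\mathcal P(x)$ and $\omega(x+1)\ne0$. In the same way $b$ agrees at $x$, and $\Om$ and $u\Th$ agree at $x+1$. If also $\kappa(x+1)\ne0$, we get $\mathcal P(x+1)$.

If $\omega$ and $\kappa$ have no zeros on $\Lambda$, then $L$ is the restriction of $\cL$, and we are in case 1). Otherwise $\omega=x$, $\kappa=2x+1$, the coset is $\Z$ or $\hf+\Z$, and Lemma~\ref{sym} applies.

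\emph{The case $\Lambda=\Z$.} The rules give $\mathcal P(x)$ for $x\ne0$, and agreement of $b$ for $x\ne0,-1$. The right side of the first equation in \eqref{bn} agrees at $0$, and its value there is $2\omega_0b_0=0$. So $b(x)$ has no pole at $0$. By \eqref{LF1} and \eqref{LF2}, neither do $\Om(x)$ and $u(x)$. By Lemma~\ref{sym},
\[
b(-1)=b(0),\quad\Om(0)=0,\quad\Th_{-1}=-\Th_0\ne0,\quad\Om_{-1}=-\Om_1 .
\]
Put $\zeta=z-b(0)$ and $t=b_0-b(0)$. The rational form of \eqref{LF1} at $0$ gives $\Om_1=\zeta\Th_0$. For the sequences, \eqref{LF1} at $0$ gives $\Om_0=-t\Th_0$, and at $-1$ it gives $b_{-1}=b(0)-t$. The two forms of \eqref{LF2} at $0$ are
\[
(\zeta^2-t^2)\Th_0=1+u_1\Th_1+u_0\Th_0,\qquad\zeta^2\Th_0=1+u_1\Th_1+u(0)\Th_0 .
\]
Hence $u_0=u(0)-t^2$, and $L$ is the twist \eqref{tw1}.

\emph{The case $\Lambda=\hf+\Z$.} The rules show that $\Om$ agrees everywhere, that $b$ and $\Th$ agree for $x\neq-\hf$, and that $u$ agrees for $x\ne\pm\hf$. They also show that $u\Th^-$ agrees at $\hf$. Its leading coefficient $(2x-1)u(x)$ therefore vanishes at $\hf$, and so the even function $u(x)$ has no pole at $\pm\hf$. The rational form of \eqref{LF2} then shows that $b(x)$ has no pole at $-\hf$. By Lemma~\ref{sym}, the two forms of \eqref{LF2} at $-\hf$ are
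\begin{align*}
2(z-b_{-1/2})\,\Om_{1/2}&=1+(u_{1/2}+u_{-1/2})\,\Th_{1/2},\\
2(z-b(-\hf))\,\Om_{1/2}&=1+2u(\hf)\,\Th_{1/2}.
\end{align*}
The functions $\Om_{1/2}$ and $\Th_{1/2}$ have degrees $-1$ and $-2$ in $z$. Subtracting, we get $b_{-1/2}=b(-\hf)$ and $u_{1/2}+u_{-1/2}=2u(\hf)$. So $L$ is the twist \eqref{tw2}. This proves Theorem~\ref{main}. \qed

\subsection{An example: one step from the cylinder operator}
By Lemma~\ref{kernels}(i), any polynomial $f(\la)$ of degree $2k-1$ defines an operator of the family (S4), through
\[
\Ker P=\phi\cdot\operatorname{Span}\{f,Nf,\dots,N^{k-1}f\}.
\]
These subspaces depend on $k$ parameters, and $k$ is arbitrary. We write out the case $k=1$, up to equivalence. The verification below does not use the rest of the paper.

Let $I_\nu(w)$ be the modified Bessel function and let $c\in\C$. Put
\[
f(\nu)=\nu^2-c,\qquad D=w\partial_w,\qquad\Psi_\nu=(\nu^2+1-c)I_\nu+2DI_\nu .
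\]
The relations $DI_\nu=wI_{\nu\pm1}\pm\nu I_\nu$ give
\[
\frac{2\nu}w\,\Psi_\nu=f(\nu+1)I_{\nu-1}-f(\nu-1)I_{\nu+1},\qquad
\Psi_{\nu-1}-\Psi_{\nu+1}=\frac{2\nu f(\nu)}w\,I_\nu .
\]
Eliminating $I_{\nu\pm1}$, we obtain
\begin{equation}\label{ex}
\frac{f(\nu-1)\,(\Psi_{\nu+2}-\Psi_\nu)}{\nu(\nu+1)f(\nu+1)}
+\frac{f(\nu+1)\,(\Psi_{\nu-2}-\Psi_\nu)}{\nu(\nu-1)f(\nu-1)}=\frac4{w^2}\,\Psi_\nu .
\end{equation}
With $\nu=2n+\nu_0$ and $z=4/w^2$, this is an equation $L\Psi=z\Psi$. The operator $L$ is regular if $\nu_0$ and $\nu_0\pm\sqrt c$ are not integers.

For the dual equation, let
\[
G=D^2-w^2,\qquad G_\pm=G+1-c\pm2D .
\]
Then $GI_\nu=\nu^2I_\nu$ and $\Psi_\nu=G_+I_\nu$. Since $[G,D]=2w^2$, we have $G_-G_+=(G+1-c)^2-4G$. Therefore
\[
G_+G_-\Psi_\nu=f(\nu-1)f(\nu+1)\,\Psi_\nu ,
\]
and $L$ is bispectral with a dual operator of order four.

For generic $c$ this operator lies in none of the families of the conjecture. The product of its off-diagonal coefficients decays like $n^{-4}$. In the families of \cite{GHH,HI2,GY} that product grows like $n^2$ or has a nonzero limit. The diagonal coefficient in \eqref{ex} has poles at the four points $\nu=\pm1\pm\sqrt c$. For the operators of \cite{GH} the ad-condition holds with $m\le2$, and then \eqref{sk} shows that $b=-\Delta s_1$ has at most two poles.

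\begin{thebibliography}{GHH}
\bibitem[BHY]{BHY} B. Bakalov, E. Horozov, and M. Yakimov, \emph{General methods for constructing bispectral operators}, Phys. Lett. A \textbf{222} (1996), 59--66.
\bibitem[CS]{CS} K. Castillo and B. Shapiro, \emph{The solution of the Bochner--Krall problem}, preprint, 2026, arXiv:2611.11742.
\bibitem[DG]{DG} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.
\bibitem[GH]{GH} F. A. Gr\"unbaum and L. Haine, \emph{A theorem of Bochner, revisited}, in: Algebraic aspects of integrable systems, Progr. Nonlinear Differential Equations Appl. 26, Birkh\"auser, Boston, 1997, 143--172.
\bibitem[GHH]{GHH} F. A. Gr\"unbaum, L. Haine, and E. Horozov, \emph{Some functions that generalize the Krall--Laguerre polynomials}, J. Comput. Appl. Math. \textbf{106} (1999), 271--297.
\bibitem[GY]{GY} F. A. Gr\"unbaum and M. Yakimov, \emph{Discrete bispectral Darboux transformations from Jacobi operators}, Pacific J. Math. \textbf{204} (2002), 395--431, arXiv:math/0012191.
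\bibitem[H]{H} L. Haine, \emph{The Bochner--Krall problem: some new perspectives}, in: Special functions 2000: current perspective and future directions, Kluwer, Dordrecht, 2001.
\bibitem[HI]{HI} L. Haine and P. Iliev, \emph{Commutative rings of difference operators and an adelic flag manifold}, Internat. Math. Res. Notices 2000, no.~6, 281--323.
\bibitem[HI2]{HI2} L. Haine and P. Iliev, \emph{A rational analogue of the Krall polynomials}, J. Phys. A \textbf{34} (2001), 2445--2457.
\bibitem[I1]{I1} P. Iliev, \emph{Krall--Jacobi commutative algebras of partial differential operators}, J. Math. Pures Appl. \textbf{96} (2011), 446--461.
\bibitem[I2]{I2} P. Iliev, \emph{Krall--Laguerre commutative algebras of ordinary differential operators}, Ann. Mat. Pura Appl. \textbf{192} (2013), 203--224.
\bibitem[K]{K} H. L. Krall, \emph{Certain differential equations for Tchebycheff polynomials}, Duke Math. J. \textbf{4} (1938), 705--718.
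\bibitem[Ma]{Ma} A. P. Magnus, \emph{Painlev\'e-type differential equations for the recurrence coefficients of semi-classical orthogonal polynomials}, J. Comput. Appl. Math. \textbf{57} (1995), 215--237.
\bibitem[Mo]{Mo} J. Moser, \emph{The order of a singularity in Fuchs' theory}, Math. Z. \textbf{72} (1960), 379--398.
\bibitem[W]{W} G. Wilson, \emph{Bispectral commutative ordinary differential operators}, J. Reine Angew. Math. \textbf{442} (1993), 177--204.
\end{thebibliography}
\end{document}
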